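\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\ee}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rsf}{\mathsf{R}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\sym}[1]{\widetilde{\mu}_{|#1|}}

\title{\textbf{A short proof that homogeneous polynomials preserve\\
free infinite divisibility of $R$-diagonal elements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kitagawa, Popa and Zhong proved that a homogeneous noncommutative polynomial in bounded, $*$-free, freely infinitely divisible $R$-diagonal elements is $R$-diagonal and freely infinitely divisible. We give a short proof, which needs neither their Fock space model nor their compound Poisson approximation. Splitting the first and last letter of each monomial into $k$ free summands turns the polynomial into a $k\times k$ matrix, and a count of colorings shows that the moments of this matrix converge to the free cumulants of the polynomial. In a separate part, we give direct proofs of their criterion for property (H) and of their Hamilton--Jacobi equation.
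\end{abstract}

\section{Introduction}

The $R$-diagonal elements of Nica and Speicher \cite{NS97} are the operators distributed as the product of a Haar unitary and a positive operator free from it. Such an element $X$ is described by one measure on the line, the symmetrization $\sym{X}$ of the law of $|X|$. This is what makes its Brown measure computable \cite{HL00,HS07}. Free infinite divisibility in this class was first studied in \cite{BNNS18}. Our subject is the following theorem of Kitagawa, Popa and Zhong, which is stated in full as Theorems~\ref{thm:char} and~\ref{thm:poly} below.

\begin{theorem}[{\cite[Theorem 1.1]{KPZ26}}]\label{thm:main}
An $R$-diagonal element $X$, bounded or not, is freely infinitely divisible exactly when the measure $\sym{X}$ is. Every homogeneous noncommutative polynomial of positive degree in bounded, $*$-free, freely infinitely divisible $R$-diagonal elements is $R$-diagonal and freely infinitely divisible.
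\end{theorem}

The difficulty lies in the infinite divisibility of the polynomial $T$, which is a positivity property of its free cumulants. The only earlier proof we know is that of \cite{KPZ26}, whose strategy also appears in \cite{PS25}. It reduces by approximation to compound free Poisson laws and builds creation, annihilation and multiplication operators on a Fock space. Two inductions then match the nonvanishing products of these operators with noncrossing partitions, and a further argument identifies the partitions that occur for $T$.

We read the positivity off the definition of infinite divisibility. Write each variable as a sum $X_i=X_{i,1}+\dots+X_{i,k}$ of free, identically distributed pieces, and let $T_k$ be the matrix obtained from $T$ by the substitution
\[
X_{i_1}X_{i_2}\cdots X_{i_m}\longmapsto
\bigl[X_{i_1,a}\,X_{i_2}\cdots X_{i_{m-1}}\,X_{i_m,b}\bigr]_{a,b=1}^k .
\]
We show that
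\begin{equation}\label{eq:key}
\kappa_{2n}(T,T^*,\dots,T,T^*)=\lim_{k\to\infty}(\mathrm{Tr}\otimes\tau)\bigl((T_kT_k^*)^n\bigr).
\end{equation}
So the cumulants are limits of moments of positive measures, as required. The reason for \eqref{eq:key} is that, when the blocks of a partition are colored at random with $k$ colors, two distinct blocks rarely get the same color.

The new step is Lemma~\ref{lem:color}. The cumulant formula with which it is compared, Lemma~\ref{lem:junction}, is known and is reproved here. It opens the proof in \cite{KPZ26} and follows the treatment of powers by Krawczyk and Speicher \cite{KS00}; the $R$-diagonality of homogeneous polynomials was also observed by Miyagawa \cite[Section 4]{M26}. The idea of recovering cumulants from small free summands comes from the limit theorem for free triangular arrays \cite[Lecture 13]{NS06}. Sums of products of such summands with prescribed coincidences of indices were studied by Anshelevich \cite{A00}.

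The introduction of \cite{KPZ26} states two more theorems, on the Brown measure and on the associated convolution semigroup. We reprove them as Theorems~\ref{thm:H} and~\ref{thm:HJ}, using subordination in the spirit of \cite{BZ22,Z26}. In particular, we prove the strict positivity of the Brown density, which \cite{KPZ26} takes from an announced revision of \cite{BZ22}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} lists the standard facts used for Theorem~\ref{thm:main}, and Sections~\ref{sec:char} and~\ref{sec:poly} contain its entire proof. Sections~\ref{sec:brown} and~\ref{sec:semigroup} treat the two other theorems and can be read independently.

\section{Preliminaries}\label{sec:prelim}

All operators are affiliated with a tracial $W^*$-probability space $(\MM,\tau)$.

\subsection{Free cumulants and free infinite divisibility}

We use the moment-cumulant formula $\tau(y_1\cdots y_r)=\sum_{\pi\in NC(r)}\kappa_\pi[y_1,\dots,y_r]$ and the vanishing of mixed cumulants of free variables \cite[Lecture 11]{NS06}, together with two textbook results.

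\begin{proposition}[{\cite{KS00}, \cite[Theorem 11.12]{NS06}}]\label{prop:products}
Let $\sigma$ be a partition of $\{1,\dots,r\}$ into $n$ intervals, and let $w_s$ be the ordered product of the $y_j\in\MM$ over the $s$-th interval. Then
\[
\kappa_n(w_1,\dots,w_n)=\sum_{\pi\in NC(r),\ \pi\vee\sigma=1_r}\kappa_\pi[y_1,\dots,y_r].
\]
\end{proposition}

\begin{proposition}[{\cite[Theorem 13.16]{NS06}}]\label{prop:cpd}
A compactly supported probability measure $\mu$ on $\RR$ is freely infinitely divisible if and only if $\sum_{a,b=1}^d z_a\overline{z_b}\,\kappa_{a+b}(\mu)\ge0$ for all $d\ge1$ and $z\in\CC^d$.
\end{proposition}

As usual, $F_\mu$ is the reciprocal of the Cauchy transform of $\mu$, and $\phi_\mu(z)=F_\mu^{-1}(z)-z$. The function $\phi_\mu$ determines $\mu$ and is additive under $\boxplus$ \cite{BV93}.

\subsection{$R$-diagonal elements}

An operator is \emph{$R$-diagonal} if it has the $*$-distribution of $uh$, where $u$ is a Haar unitary $*$-free from $h\ge0$. Thus $X\mapsto\sym{X}$ is a bijection from $R$-diagonal $*$-distributions onto symmetric probability measures.

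\begin{proposition}[{\cite[Section 3]{HS07}}]\label{prop:sum}
If $X$ and $Y$ are $*$-free and $Y$ is $R$-diagonal, then $\sym{X+Y}=\sym{X}\boxplus\sym{Y}$. If both are $R$-diagonal, so is $X+Y$.
\end{proposition}

A bounded $X$ is $R$-diagonal if and only if all its nonzero $*$-cumulants have even length and alternating arguments \cite[Lecture 15]{NS06}. A noncrossing partition of the word $XX^*\cdots XX^*$ into blocks of even size automatically has alternating blocks. The moment-cumulant formula therefore gives
\begin{equation}\label{eq:symcum}
\kappa_{2n}(\sym{X})=\kappa_{2n}(X,X^*,\dots,X,X^*),\qquad \kappa_{2n-1}(\sym{X})=0.
\end{equation}

\section{Freely infinitely divisible $R$-diagonal elements}\label{sec:char}

An $R$-diagonal element is \emph{freely infinitely divisible} if, for each $k\ge1$, it has the $*$-distribution of a sum of $k$ identically distributed $*$-free $R$-diagonal elements. The first assertion of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:sum}, just as in \cite{KPZ26}.

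\begin{theorem}\label{thm:char}
An $R$-diagonal element $X$ is freely infinitely divisible if and only if $\sym{X}$ is. If such an $X$ is bounded, so are the summands in the definition.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sum} and the bijection above, splitting $X$ into $k$ summands amounts to writing $\mu=\sym{X}$ as $\rho^{\boxplus k}$ with $\rho$ symmetric. Any $k$-th root $\rho$ of $\mu$ satisfies $\phi_\rho=\phi_\mu/k$. It is thus unique, and so equal to its reflection. If $\mu$ has compact support, then $\phi_\rho$ is given near infinity by a convergent real power series in $1/z$. The same then holds for the Cauchy transform of $\rho$, so $\rho$ has compact support.
\end{proof}

\section{Homogeneous polynomials}\label{sec:poly}

\begin{theorem}\label{thm:poly}
Let $X_1,\dots,X_N\in\MM$ be $*$-free, $R$-diagonal and freely infinitely divisible. For any $m\ge1$ and any complex coefficients $\alpha(\iota)$, the operator
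\[
T=\sum_{\iota\in\{1,\dots,N\}^m}\alpha(\iota)X^\iota,
\qquad X^\iota=X_{\iota(1)}\cdots X_{\iota(m)},
\]
is $R$-diagonal and freely infinitely divisible.
\end{theorem}

For $m=1$ this is immediate from Proposition~\ref{prop:sum} and Theorem~\ref{thm:char}, so let $m\ge2$.

Give the letters $X_i$ the sign $+1$ and the letters $X_i^*$ the sign $-1$. A \emph{word} is a string of $m$ letters of the same sign. Fix words $w_1,\dots,w_n$, and arrange their letters $y_1,\dots,y_{nm}$ in order around a circle. Neighboring words meet at the \emph{junctions} $\{sm,sm+1\}$, $1\le s\le n$, where positions are read modulo $nm$. Put
\[
J=\{\pi\in NC(nm):\text{each junction is contained in a block of }\pi\},
\]
and abbreviate $\kappa_\pi[y_1,\dots,y_{nm}]$ to $\kappa_\pi$.

\begin{lemma}\label{lem:junction}
We have $\kappa_n(w_1,\dots,w_n)=\sum_{\pi\in J}\kappa_\pi$. This number is zero unless the signs of the words alternate around the circle.
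\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:products} to the partition $\sigma$ into words. Each $\pi\in J$ satisfies $\pi\vee\sigma=1_{nm}$. Conversely, suppose that $\pi\vee\sigma=1_{nm}$ and $\kappa_\pi\ne0$. By freeness and $R$-diagonality, the signs alternate cyclically in each block of $\pi$.

Let $j$ be the cyclic successor of $sm$ in its block, and let $A$ be the open arc from $sm$ to $j$. As $\pi$ is noncrossing, $A$ is a union of blocks, so its signs sum to zero. On the other hand, $A$ consists of whole words followed by the first $d$ letters of a word, where $0\le d<m$. Its signs therefore sum to $\pm d$ modulo $m$, and $d=0$. Now $A$ is a proper arc which is a union of blocks of $\pi$ and also of $\sigma$, so $\pi\vee\sigma=1_{nm}$ forces it to be empty. Hence $j=sm+1$ for every $s$. Thus $\pi\in J$, and the two letters at each junction have opposite signs.
\end{proof}

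For each $k$, Theorem~\ref{thm:char} and a free product let us realize the joint $*$-distribution of $X_1,\dots,X_N$ with
\[
X_i=X_{i,1}+\dots+X_{i,k},
\]
where the $X_{i,a}$ are bounded and $*$-free, and their $*$-distributions do not depend on $a$. Every letter then splits as $y_j=\sum_a y_{j,a}$; we call $a$ the \emph{color} of the piece $y_{j,a}$. To a word $w=y_1\cdots y_m$ associate the matrix
\[
w^{(k)}=\bigl[y_{1,a}\,y_2\cdots y_{m-1}\,y_{m,b}\bigr]_{a,b=1}^k .
\]
Note that $(w^*)^{(k)}=(w^{(k)})^*$. Let $\tau_k=\mathrm{Tr}\otimes\tau$, with $\mathrm{Tr}$ the unnormalized trace.

\begin{lemma}\label{lem:color}
We have $\displaystyle\lim_{k\to\infty}\tau_k\bigl(w_1^{(k)}\cdots w_n^{(k)}\bigr)=\sum_{\pi\in J}\kappa_\pi$.
\end{lemma}

\begin{proof}
Multiply out the matrices, and split the interior letters as well. This gives
\[
\tau_k\bigl(w_1^{(k)}\cdots w_n^{(k)}\bigr)
=\sum_c\ \sum_{\pi\in NC(nm)}\kappa_\pi[y_{1,c(1)},\dots,y_{nm,c(nm)}],
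\]
where $c$ runs over the colorings $\{1,\dots,nm\}\to\{1,\dots,k\}$ that are constant on each junction. By freeness, a term vanishes unless $c$ is constant on each block of $\pi$. In that case it equals $k^{-|\pi|}\kappa_\pi$, since the $k$ colors contribute equally to any cumulant of the letters.

The right-hand side is therefore $\sum_\pi P_k(\pi)\kappa_\pi$, where $P_k(\pi)$ is the probability that every junction is monochromatic when the blocks of $\pi$ receive independent uniform colors. If $\pi\in J$, then $P_k(\pi)=1$. Otherwise some junction meets two different blocks, and $P_k(\pi)\le1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:junction} and multilinearity, $T$ is $R$-diagonal. Put $T_k=\sum_\iota\alpha(\iota)(X^\iota)^{(k)}$. The two lemmas and multilinearity give \eqref{eq:key}.

Let $\rho_k$ be the symmetrized spectral measure of $(T_kT_k^*)^{1/2}$ with respect to $\tau_k$, a positive measure of mass $k$. By \eqref{eq:key} and \eqref{eq:symcum}, $\kappa_n(\sym{T})=\lim_k\int x^n\dd\rho_k$ for all $n\ge1$. Hence
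\[
\sum_{a,b=1}^d z_a\overline{z_b}\,\kappa_{a+b}(\sym{T})
=\lim_{k\to\infty}\int\Bigl|\sum_{a=1}^d z_ax^a\Bigr|^2\dd\rho_k(x)\ge0 .
\]
Proposition~\ref{prop:cpd} and Theorem~\ref{thm:char} show that $T$ is freely infinitely divisible.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Support of the Brown measure and property (H)}\label{sec:brown}

Let $\log^+(\MM)$ be the algebra of affiliated operators $X$ with $\tau(\log^+|X|)<\infty$. The Brown measure of such an $X$ is the distribution $\mu_X=\frac1\pi\partial_\lambda\partial_{\bar\lambda}\,\tau(\log|X-\lambda|^2)$. Write $\mom_p(X)=\int x^p\dd\mu_{|X|}\in[0,\infty]$. We quote one more standard result.

\begin{proposition}[{\cite[Section 4]{HL00}, \cite[Theorem 4.17]{HS07}}]\label{prop:HL}
Let $Y\in\log^+(\MM)$ be $R$-diagonal. Then $\mu_Y(\{0\})=\tau(\ker Y)$, and $\mu_Y$ has support $\{\mom_{-2}(Y)^{-1/2}\le|\lambda|\le\mom_2(Y)^{1/2}\}$. If $Y$ is bounded and not invertible, its spectrum is $\{|\lambda|\le\mom_2(Y)^{1/2}\}$.
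\end{proposition}

Following \cite{KPZ26}, we say that $Y$ has \emph{property (H)} if $\mu_{X_0+Y}$ is absolutely continuous, with a strictly positive density on $\CC$, whenever $X_0\in\log^+(\MM)$ is $*$-free from $Y$.

\begin{theorem}[{\cite[Theorem 1.2]{KPZ26}}]\label{thm:H}
Every freely infinitely divisible $R$-diagonal $Y\in\log^+(\MM)$ has $\mom_{-2}(Y)=\infty$. If $Y$ is bounded, the support of $\mu_Y$ is the spectrum of $Y$. Property (H) holds if and only if $\tau(\ker Y)=0$ and $\mom_2(Y)=\infty$.
\end{theorem}

The results of this section and the next are trivial for $Y=0$, so we assume that $\mu=\sym{Y}\ne\delta_0$.

\subsection{The regularized logarithmic potential}

By \cite[Theorem 5.10]{BV93} and symmetry, $\phi_\mu(z)=\int\frac{1+sz}{z-s}\dd\Lambda(s)$ on $\CC^+$ for a finite symmetric measure $\Lambda\ne0$. For $g>0$ set
\[
\Rsf(g)=\iu\,\phi_\mu(\iu/g)=\int\frac{g(1+s^2)}{1+g^2s^2}\dd\Lambda(s),
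\qquad \mathcal H(g)=\int_0^g\Rsf(r)\dd r .
\]
The first integral shows that
\begin{equation}\label{eq:mono}
(\Rsf(g)/g)'\le0,\qquad (g\Rsf(g))'>0,\qquad \lim_{g\to0}g\Rsf(g)=0 .
\end{equation}
For a symmetric probability measure $\nu$ and $y>0$, put
\[
\nu_t=\nu\boxplus\mu^{\boxplus t},\qquad
\Gsf_\nu(y)=\int\frac{y\dd\nu(x)}{x^2+y^2},\qquad
S_\nu(y)=\int\log(x^2+y^2)\dd\nu(x).
\]
Additivity of $\phi$ gives $F_{\nu_t}(z)=F_\nu\bigl(z-t\phi_\mu(F_{\nu_t}(z))\bigr)$ in a truncated cone. Since $\Im\phi_\mu\le0$, this identity continues analytically to $\CC^+$. At $z=\iu\ee$ it says that $g=\Gsf_{\nu_t}(\ee)$ solves
\begin{equation}\label{eq:sub}
g=\Gsf_\nu(w),\qquad w=\ee+t\Rsf(g).
\end{equation}
Regard $u=g/w$ and $v=gw$ as functions of $g$. Then \eqref{eq:sub} reads
\begin{equation}\label{eq:Phi}
\Phi(g):=\int\frac{\mathrm d\nu(x)}{ux^2+v}=1 .
\end{equation}
If $\ee,t\ge0$ are not both zero, \eqref{eq:mono} gives $u'\ge0$ and $v'>0$, so $\Phi'<0$. A solution $g>0$ is therefore unique, and by the implicit function theorem it persists and varies smoothly under small changes of $(\ee,t)$.

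The next formula is \cite[Theorem 6.3(1)]{KPZ26}. The proof below gives the finiteness of its terms at the same time; see \cite{K26} for general integrability results.

\begin{lemma}\label{lem:potential}
The function $\mathcal H$ is finite. If $S_\nu$ is finite and $\ee,t>0$, then, with $g$ and $w$ as in \eqref{eq:sub},
\begin{equation}\label{eq:potential}
S_{\nu_t}(\ee)=S_\nu(w)-2g(w-\ee)+2t\mathcal H(g).
\end{equation}
The partial derivatives of the right-hand side in $w$ and in $g$ vanish at any solution of \eqref{eq:sub}.
\end{lemma}

\begin{proof}
Consider $E=S_\nu(w)-2g(w-\ee)+2t\int_1^g\Rsf$. Its partial derivatives in $w$ and $g$ are $2\Gsf_\nu(w)-2g$ and $2(\ee+t\Rsf(g)-w)$, which vanish by \eqref{eq:sub}. Along the solution we thus have $E'(\ee)=2g=2\Gsf_{\nu_t}(\ee)$. As $\ee\to\infty$, we have $g\ee\to1$ and $g(w-\ee)=tg\Rsf(g)\to0$, so $w/\ee\to1$ and $E(\ee)-2\log\ee\to-2t\int_0^1\Rsf$. By Tonelli's theorem,
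\[
S_{\nu_t}(\ee)=2\log\ee+2\int_\ee^\infty\Bigl(\frac1y-\Gsf_{\nu_t}(y)\Bigr)\dd y
=E(\ee)+2t\int_0^1\Rsf
\]
in $(-\infty,\infty]$. This is \eqref{eq:potential}. For $\nu=\delta_0$ and $t=1$ the left-hand side is finite, hence so is $\mathcal H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}

Put $\gamma=\Gsf_\mu(y)$. Equation \eqref{eq:sub} with $\nu=\delta_0$ and $t=1$ gives
\begin{equation}\label{eq:self}
\gamma\Rsf(\gamma)=1-y\gamma=\int\frac{x^2}{x^2+y^2}\dd\mu(x).
\end{equation}
If $\mom_{-2}(Y)$ were finite, we would have $\mu(\{0\})=0$ and $\gamma\le y\,\mom_{-2}(Y)$. As $y\to0$, the left-hand side of \eqref{eq:self} would tend to $0$ and the right-hand side to $1$. So $\mom_{-2}(Y)=\infty$. Proposition~\ref{prop:HL} now yields the statement on the spectrum. With $X_0=0$, it also shows that the two conditions are necessary for (H).

Assume from now on that $\tau(\ker Y)=0$ and $\mom_2(Y)=\infty$. Letting $y\to0$ in \eqref{eq:self} gives $\sup_g g\Rsf(g)\ge1$. Multiplying \eqref{eq:self} by $y^2$ and letting $y\to\infty$, so that $y\gamma\to1$, gives $\Rsf(g)/g\to\infty$ as $g\to0$.

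Fix $\lambda$ with $Z=X_0-\lambda\ne0$, and consider \eqref{eq:Phi} for $\nu=\sym{Z}$, $t=1$ and $\ee=0$. As $g\to0$, both $u$ and $v$ tend to $0$, so $\Phi\to\infty$. As $g\to\infty$, the limit of $\Phi$ is at most $\int(u(1)x^2+1)^{-1}\dd\nu<1$. Hence \eqref{eq:Phi} has a solution $g=g(\lambda)$.

The function $L(\lambda,p)=\tau(\log(Z^*Z+p))$ is smooth for $p>0$, even if $X_0$ is unbounded. Indeed, $e^{L/2}$ is the Fuglede--Kadison determinant of
$\left(\begin{smallmatrix}\iu\sqrt p&Z\\ Z^*&\iu\sqrt p\end{smallmatrix}\right)$.
This matrix has a bounded inverse and changes by a scalar matrix when $(\lambda,p)$ varies, and the determinant is multiplicative \cite[Section 2]{HS07}. With $K=(Z^*Z+p)^{-1}$ and $\widetilde K=(ZZ^*+p)^{-1}$, differentiation gives
\[
L_p=\tau(K),\qquad L_{pp}=-\tau(K^2),\qquad
L_{\bar\lambda p}=\tau(ZK^2)=:\beta,\qquad
L_{\lambda\bar\lambda}=p\,\tau(K\widetilde K).
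\]
Take $p=w^2$, so that $\Phi=L_p/u$. The solution of \eqref{eq:Phi} is then smooth in $(\lambda,\ee)$ up to $\ee=0$. By Proposition~\ref{prop:sum} and the limit $\ee\to0$ in \eqref{eq:potential},
\[
U(\lambda):=\tau(\log|X_0+Y-\lambda|^2)=L(\lambda,w^2)-2gw+2\mathcal H(g),
\]
and $U_{\bar\lambda}=L_{\bar\lambda}$ by the last assertion of Lemma~\ref{lem:potential}.

Let primes denote derivatives in $g$. Differentiating $L_p=u$ in $\lambda$ gives $g_\lambda=\bar\beta/D$, where $D=u'+p'\tau(K^2)=-u\Phi'>0$. Differentiating $v=up$ in $g$ gives $v'=pD+cp'$, where $c=\tau(K)-p\tau(K^2)=\|ZK\|_2^2>0$. Therefore
\[
U_{\lambda\bar\lambda}
=p\,\tau(K\widetilde K)+\frac{|\beta|^2p'}{D}
=p\Bigl(\tau(K\widetilde K)-\frac{|\beta|^2}{c}\Bigr)+\frac{|\beta|^2v'}{cD}.
\]
Since $ZK^{1/2}=\widetilde K^{1/2}Z$, we have $\beta=\tau(K^{1/2}\widetilde K^{1/2}\cdot ZK)$. The Cauchy--Schwarz inequality gives $|\beta|^2\le c\,\tau(K\widetilde K)$, so both terms on the right are nonnegative. The first is positive if $\beta=0$, and the second is positive if $\beta\ne0$.

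Thus $\mu_{X_0+Y}$ has the smooth positive density $U_{\lambda\bar\lambda}/\pi$ on $\{\lambda:X_0\ne\lambda1\}$. This set is all of $\CC$ unless $X_0$ is scalar. In that case it omits one point, whose mass is $\mu_Y(\{0\})=\tau(\ker Y)=0$. \qed

\section{The semigroup}\label{sec:semigroup}

Keep $\mu$ and $\mathcal H$ as above. For $t>0$, let $Y_t$ be $R$-diagonal with $\sym{Y_t}=\mu^{\boxplus t}$ and $*$-free from a given $X_0\in\log^+(\MM)$.

\begin{theorem}[{\cite[Theorem 1.3]{KPZ26}}]\label{thm:HJ}
For $t,\ee>0$ and $\lambda\in\CC$, the function $S=\tau(\log(|X_0+Y_t-\lambda|^2+\ee^2))$ is finite and satisfies $\partial_tS=2\mathcal H(\tfrac12\partial_\ee S)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sum}, $S=S_{\nu_t}(\ee)$ with $\nu=\sym{X_0-\lambda}$. In \eqref{eq:potential}, the functions $g$ and $w$ are smooth in $(t,\ee)$, and their variations do not contribute to first derivatives. Hence $\partial_tS=2\mathcal H(g)$ and $\partial_\ee S=2g$.
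\end{proof}

\begin{thebibliography}{BNNS18}

\bibitem[A00]{A00}
M.~Anshelevich, \emph{Free stochastic measures via noncrossing partitions}, Adv. Math. \textbf{155} (2000), 154--179; arXiv:math/9903084.

\bibitem[BNNS18]{BNNS18}
H.~Bercovici, A.~Nica, M.~Noyes and K.~Szpojankowski, \emph{Eta-diagonal distributions and infinite divisibility for R-diagonals}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 907--937.

\bibitem[BV93]{BV93}
H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem[BZ22]{BZ22}
H.~Bercovici and P.~Zhong, \emph{The Brown measure of a sum of two free nonselfadjoint random variables, one of which is R-diagonal}, arXiv:2209.12379.

\bibitem[HL00]{HL00}
U.~Haagerup and F.~Larsen, \emph{Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras}, J. Funct. Anal. \textbf{176} (2000), 331--367.

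\bibitem[HS07]{HS07}
U.~Haagerup and H.~Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. \textbf{100} (2007), 209--263.

\bibitem[K26]{K26}
Y.~Kitagawa, \emph{Integrability of freely infinitely divisible distributions and L\'evy measures}, arXiv:2608.12188.

\bibitem[KPZ26]{KPZ26}
Y.~Kitagawa, M.~Popa and P.~Zhong, \emph{Freely infinitely divisible $R$-diagonal elements and Brown measure}, arXiv:2605.25434.

\bibitem[KS00]{KS00}
B.~Krawczyk and R.~Speicher, \emph{Combinatorics of free cumulants}, J. Combin. Theory Ser. A \textbf{90} (2000), 267--292; arXiv:math/9905094.

\bibitem[M26]{M26}
A.~Miyagawa, \emph{The spectra of polynomials in free (semi)circular operators}, arXiv:2603.19528.

\bibitem[NS97]{NS97}
A.~Nica and R.~Speicher, \emph{$R$-diagonal pairs---a common approach to Haar unitaries and circular elements}, in Free Probability Theory, Amer. Math. Soc., 1997, 149--188.

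\bibitem[NS06]{NS06}
A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of Free Probability}, London Math. Soc. Lecture Note Ser. 335, Cambridge Univ. Press, 2006.

\bibitem[PS25]{PS25}
M.~Popa and K.~Szpojankowski, \emph{On some properties of free commutators with semicircular variables}, arXiv:2511.13578.

\bibitem[Z26]{Z26}
P.~Zhong, \emph{Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra}, Amer. J. Math. \textbf{148} (2026), 161--233.

\end{thebibliography}

\end{document}
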